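\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fc{\mathfrak c}
\newcommand\fd{\mathfrak d}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fri{\mathfrak i}
\newcommand\fj{\mathfrak j}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\fw{\mathfrak w}
\newcommand\fz{\mathfrak z}
\newcommand\HQ{\mathcal H^2_Q}
\newcommand\ZQ{\mathcal Z^2_Q}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\cyc{\sum_{\rm cycl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
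\newtheorem{de}{Definition}[section]
\newtheorem{re}{Remark}[section]

\begin{document}
\title{A short proof of the classification scheme\\ for metric Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kath and Olbrich parametrised the non-simple indecomposable metric Lie algebras by orbits of admissible indecomposable classes in quadratic cohomology sets $\HQ(\fl,\fa)$. We give a short, self-contained proof of their theorem, including the explicit admissibility conditions. The canonical isotropic ideal is read off from a basis adapted to two flags and is recognised by a short induction. The cohomological description comes from a degree count for the Cartan $3$-form.
\end{abstract}
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the classification scheme for metric Lie algebras due to Kath and Olbrich \cite{KO}. By a metric Lie algebra we mean a real Lie algebra $\fg$ of finite dimension with a non-degenerate symmetric bilinear form for which every $\ad X$ is skew. Isomorphisms are required to preserve both the bracket and the form. We call $\fg$ indecomposable if $0$ and $\fg$ are its only non-degenerate ideals.

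The scheme rests on an observation of B\'erard Bergery, whose unpublished work is reported in \cite{KO,KO08}. If $\fg$ has no simple ideals, it contains a canonical isotropic ideal $\fri(\fg)$ for which $\fa=\fri(\fg)^\perp/\fri(\fg)$ is abelian. Thus $\fg$ is a so-called quadratic extension of $\fl=\fg/\fri(\fg)^\perp$ by the orthogonal $\fl$-module $\fa$. This construction is related to the double extensions of Medina and Revoy \cite{MR} and generalises the $T^*$-extensions of Bordemann \cite{Bor}. Kath and Olbrich describe all quadratic extensions by a set $\HQ(\fl,\fa)$ of a type introduced by Grishkov \cite{Gr}. They characterise the canonical, or balanced, extensions by explicit conditions $(A_k)$, $(B_k)$ on cocycles. They conclude that the non-simple indecomposable metric Lie algebras are classified by
\begin{equation}\label{scheme}
\coprod_{(\fl,\fa)}\HQ(\fl,\fa)_0\,/\Aut(\fl,\fa).
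\end{equation}
Here $(\fl,\fa)$ runs over the isomorphism classes of pairs with $\fa$ semi-simple, and the subscript $0$ selects the indecomposable classes that satisfy the conditions.

We prove these three results in full. They are Theorems \ref{ext}, \ref{bal} and \ref{main} below, and they carry the same numbers in the December 2003 version of \cite{KO}, to which our references apply. The list of algebras of index $3$, which \cite{KO} derives as an application, is not treated again. We know of no earlier simplification of the proof; the later accounts \cite{KO08,Fi} refer to \cite{KO} for it.

The main simplification concerns balanced extensions. The argument in \cite{KO} passes through a tower of auxiliary subquotients, computes their socles and radicals, and compares this tower inductively with a second one, in both directions of the equivalence. We stay inside $\fg$. Its radical series $R_k$ and socle series $S_k$ are the images and kernels of the powers of one nilpotent ideal $N$ of an associative algebra. In a basis adapted to both series, $\fri(\fg)$ and $\fri(\fg)^\perp$ are spanned by the vectors with indices $q<p$ and $q\le p$. This makes the necessity of the conditions visible. For sufficiency, the conditions turn out to be just the two steps in the chain
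\[
R_k\cap S_k\subset\fri\ \Longrightarrow\ R_k\cap S_{k+1}\subset\fri^\perp\ \Longrightarrow\ R_{k+1}\cap S_{k+1}\subset\fri ,
\]
see Proposition \ref{core}.

The second simplification is to work with the Cartan $3$-form in place of the bracket. A degree count then disposes of most of the Jacobi identity. One expansion of this form replaces both the verification of the group action on cocycles and the matrix calculation of equivalences.

All statements of the scheme and the definitions entering them are due to Kath and Olbrich. So are the intermediate conditions $(a_k)$, $(b_k)$ of Section \ref{Sbal} and the idea of expressing them by equivariant lifts. Encoding a metric Lie algebra by its $3$-form is standard, see \cite{PU}, and Lemma \ref{change} is parallel to the change of dissection for Courant algebroids in \cite{CSX}. Our view of $\fri(\fg)$ is modelled on the formula for the monodromy filtration of a nilpotent operator in terms of kernels and images \cite[Remark 2.3]{SZ}. No result of these papers is used. We need only two textbook facts, which are stated in Subsection \ref{Scan}.

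\section{Quadratic cohomology}

All vector spaces are real and finite-dimensional. Let $\fl$ be a Lie algebra. An \emph{orthogonal $\fl$-module} is a space $\fa$ with a non-degenerate symmetric bilinear form and a representation $\rho:\fl\to\mathfrak{so}(\fa)$. We write $\fa_\rho$ when $\rho$ varies. The spaces $C^p(\fl,\fa)$ and $C^p(\fl)$ of alternating $p$-forms with values in $\fa$ and in the trivial module $\mathbb R$ carry the differential
\begin{align*}
d\tau(L_1,\dots,L_{p+1})={}&\sum_i(-1)^{i-1}\rho(L_i)\tau(\dots,\hat L_i,\dots)\\
&+\sum_{i<j}(-1)^{i+j}\tau([L_i,L_j],\dots,\hat L_i,\dots,\hat L_j,\dots).
\end{align*}
For $\fa$-valued forms, $\la\alpha\wedge\tau\ra$ denotes the signed sum of $\la\alpha(\dots),\tau(\dots)\ra$ over all shuffles of the arguments.

\begin{de}\label{HQ}
Put
\[
\ZQ(\fl,\fa)=\{(\alpha,\gamma)\in C^2(\fl,\fa)\times C^3(\fl)\mid d\alpha=0,\ d\gamma=\tfrac12\la\alpha\wedge\alpha\ra\}.
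\]
The \emph{class} $[\alpha,\gamma]$ of such a cocycle is the set of all pairs
\begin{equation}\label{gauge}
\bigl(\alpha+d\tau,\ \gamma+d\sigma+\la(\alpha+\tfrac12d\tau)\wedge\tau\ra\bigr),\qquad \tau\in C^1(\fl,\fa),\ \sigma\in C^2(\fl).
\end{equation}
The set of classes is denoted by $\HQ(\fl,\fa)$.
\end{de}

That the classes form a partition of $\ZQ(\fl,\fa)$ will come out of the proof of Theorem \ref{ext}.

\begin{de}
A class is \emph{decomposable} if it has the form $[\alpha_1+\alpha_2,\gamma_1+\gamma_2]$ for data of the following kind. There are decompositions $\fl=\fl_1\oplus\fl_2$ into ideals and $\fa=\fa_1\oplus\fa_2$ into orthogonal submodules, with $\rho(\fl_1)\fa_2=\rho(\fl_2)\fa_1=0$ and $(\fl_\nu,\fa_\nu)\ne(0,0)$ for $\nu=1,2$. The cocycle $(\alpha_\nu,\gamma_\nu)$ belongs to $\ZQ(\fl_\nu,\fa_\nu)$ and is pulled back along the projection $\fl\to\fl_\nu$.
\end{de}

\section{Quadratic extensions}

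For a metric Lie algebra $\fg$, the \emph{Cartan form} $\Omega(X,Y,Z)=\la[X,Y],Z\ra$ is alternating. Hence for every ideal $\fs$ the space $\fs^\perp$ is an ideal and $[\fs,\fs^\perp]=0$. In particular, isotropic ideals are abelian.

\subsection{Definition}

\begin{de}
A \emph{quadratic extension} of $\fl$ by $\fa_\rho$ consists of
\begin{itemize}
\item a metric Lie algebra $\fg$ and an isotropic ideal $\fri$ such that $\fj:=\fri^\perp$ satisfies $[\fj,\fj]\subset\fri$,
\item an identification of Lie algebras $\fg/\fj=\fl$ and an isometric identification $\fj/\fri=\fa$, under which the adjoint action of $\fg/\fj$ on $\fj/\fri$ is $\rho$.
\end{itemize}
An \emph{equivalence} of two such extensions is an isomorphism of metric Lie algebras that matches the ideals $\fri$ and induces the identity on $\fl$ and on $\fa$.
\end{de}

\begin{lm}\label{minimal}
In a quadratic extension every minimal ideal is central or contained in $\fri$. In particular, there are no simple ideals.
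\end{lm}

\begin{proof}
Let $\fs\not\subset\fri$ be a minimal ideal, so that $\fs\cap\fri=0$. If $\fs\subset\fj$, then $[\fj,\fs]\subset\fri\cap\fs=0$. Otherwise $[\fj,\fs]\subset\fj\cap\fs=0$. In both cases invariance gives $[\fg,\fs]\subset\fj^\perp\cap\fs=0$. A simple ideal would be minimal and non-abelian, whereas $\fri$ is abelian.
\end{proof}

\subsection{The standard model}

Give $\fd=\fl^*\oplus\fa\oplus\fl$ the inner product for which $\fl^*$ and $\fl$ are isotropic, dually paired and orthogonal to $\fa$, and which is the given one on $\fa$. Assign the degrees $2,1,0$ to elements $Z\in\fl^*$, $A\in\fa$, $L\in\fl$. For $\alpha\in C^2(\fl,\fa)$ and $\gamma\in C^3(\fl)$, let $\Omega$ be the alternating $3$-form on $\fd$ that vanishes on triples of total degree at least $3$ and satisfies
\begin{equation}\label{Omega}
\begin{aligned}
\Omega(L_1,L_2,L_3)&=\gamma(L_1,L_2,L_3),&\quad \Omega(L_1,L_2,A)&=\la\alpha(L_1,L_2),A\ra,\\
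\Omega(L_1,L_2,Z)&=Z([L_1,L_2]_\fl),& \Omega(L,A_1,A_2)&=\la\rho(L)A_1,A_2\ra.
\end{aligned}
\end{equation}
We write $\fd_{\alpha,\gamma}$ for $\fd$ with the bracket defined by $\la[X,Y],\cdot\,\ra=\Omega(X,Y,\cdot\,)$. In particular,
\begin{equation}\label{bracket}
\begin{aligned}
{[L_1,L_2]}&=\gamma(L_1,L_2,\cdot\,)+\alpha(L_1,L_2)+[L_1,L_2]_\fl,\\
[L,A]&=-\la A,\alpha(L,\cdot\,)\ra+\rho(L)A,\qquad [L,Z]=-Z([L,\cdot\,]_\fl).
\end{aligned}
\end{equation}

\begin{pr}\label{model}
The bracket satisfies the Jacobi identity if and only if $(\alpha,\gamma)\in\ZQ(\fl,\fa)$. In this case $\fd_{\alpha,\gamma}$ with $\fri=\fl^*$ is a quadratic extension of $\fl$ by $\fa$.
\end{pr}

\begin{proof}
Let $F^i$ be the sum of the components of degree at least $i$. Since $(F^i)^\perp=F^{3-i}$, we have $[F^i,F^j]\subset F^{i+j}$. With cyclic sums taken over the indices $1,2,3$, the Jacobi identity is the vanishing of
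\[
\Theta(X_1,\dots,X_4)=\Bigl\la\cyc[[X_1,X_2],X_3],X_4\Bigr\ra=\cyc\la[X_1,X_2],[X_3,X_4]\ra .
\]
The last expression shows that $\Theta$ is alternating and vanishes in total degree at least $3$. In degree $2$, the values $\Theta(L_1,L_2,L_3,Z)$ and $\Theta(L_1,L_2,A_1,A_2)$ vanish because $\fl$ is a Lie algebra and $\rho$ is a representation. In degree $1$, the $\fa$-component of $\cyc[[L_1,L_2],L_3]$ is
\[
\cyc\bigl(\alpha([L_1,L_2]_\fl,L_3)-\rho(L_3)\alpha(L_1,L_2)\bigr)=-d\alpha(L_1,L_2,L_3).
\]
In degree $0$, the cyclic sum of
\begin{align*}
\la[L_1,L_2],[L_3,L_4]\ra={}&\la\alpha(L_1,L_2),\alpha(L_3,L_4)\ra\\
&+\gamma([L_1,L_2]_\fl,L_3,L_4)+\gamma([L_3,L_4]_\fl,L_1,L_2)
\end{align*}
is $(\frac12\la\alpha\wedge\alpha\ra-d\gamma)(L_1,\dots,L_4)$. This proves the first assertion. The second follows from \eqref{bracket} and the filtration, as $\fri=F^2$ and $\fj=F^1$.
\end{proof}

\subsection{Classification by cohomology}

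Let $\fg$ be a quadratic extension. The inner product identifies $\fri$ with $(\fg/\fj)^*=\fl^*$. If $s_0:\fl\to\fg$ is a linear section of $\fg\to\fl$, then $s(L)=s_0(L)-\frac12\la s_0(L),s_0(\cdot)\ra$ is a section with isotropic image.

Any isotropic section $s$ identifies $\fg$ isometrically with $\fd$, the summand $\fa$ being $(\fri+s(\fl))^\perp$. The Cartan form of $\fg$ vanishes in degree at least $3$, because $[\fri,\fj]=0$ and $[\fj,\fj]\subset\fri$. In degree $2$ it is given by the second line of \eqref{Omega}, by the definition of an extension. Its components of degree $1$ and $0$ are given by
\begin{equation}\label{cocycle}
\begin{aligned}
\alpha_s(L_1,L_2)&=[sL_1,sL_2]-s[L_1,L_2]_\fl \mod\fri,\\
\gamma_s(L_1,L_2,L_3)&=\Omega(sL_1,sL_2,sL_3).
\end{aligned}
\end{equation}
Thus $(\alpha_s,\gamma_s)$ is a cocycle by Proposition \ref{model}, and $\fg$ is equivalent to $\fd_{\alpha_s,\gamma_s}$.

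\begin{lm}\label{change}
The cocycles of the isotropic sections of $\fd_{\alpha,\gamma}$ are exactly the pairs \eqref{gauge}.
\end{lm}

\begin{proof}
A section has the form $s(L)=\xi(L)+\tau(L)+L$ with $\xi:\fl\to\fl^*$ and $\tau:\fl\to\fa$. It is isotropic if and only if
\[
\sigma(L_1,L_2):=\xi(L_1)(L_2)+\tfrac12\la\tau L_1,\tau L_2\ra
\]
is alternating. So isotropic sections correspond to pairs $(\tau,\sigma)$. From \eqref{bracket} we get $\alpha_s=\alpha+d\tau$. Only terms of degree at most $2$ contribute to $\gamma_s$, so
\[
(\gamma_s-\gamma)(L_1,L_2,L_3)=\cyc\bigl(\la\alpha(L_1,L_2),\tau L_3\ra+\la\rho(L_1)\tau L_2,\tau L_3\ra+\xi(L_3)([L_1,L_2]_\fl)\bigr).
\]
As $\rho$ is skew, the middle term may be replaced under the sum by $\frac12\la\rho(L_1)\tau L_2-\rho(L_2)\tau L_1,\tau L_3\ra$. The last term equals $\sigma(L_3,[L_1,L_2]_\fl)-\frac12\la\tau[L_1,L_2]_\fl,\tau L_3\ra$. Hence $\gamma_s-\gamma=\la\alpha\wedge\tau\ra+\frac12\la d\tau\wedge\tau\ra+d\sigma$.
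\end{proof}

\begin{theo}\label{ext}
The assignment $[\alpha,\gamma]\mapsto\fd_{\alpha,\gamma}$ is a bijection from $\HQ(\fl,\fa)$ onto the set of equivalence classes of quadratic extensions of $\fl$ by $\fa$.
\end{theo}

\begin{proof}
Attach to each extension the set of cocycles of its isotropic sections. Equivalent extensions have the same set. Two extensions whose sets meet are equivalent to the same standard model. Every cocycle occurs, by Proposition \ref{model}. So these sets partition $\ZQ(\fl,\fa)$ and correspond bijectively to the equivalence classes of extensions. By Lemma \ref{change} they are the classes of Definition \ref{HQ}.
\end{proof}

\section{Balanced extensions}\label{Sbal}

\subsection{The canonical isotropic ideal}\label{Scan}

For a module $V$ over a Lie algebra, let $S(V)$ be its largest semi-simple submodule and $R(V)$ its smallest submodule with semi-simple quotient. Starting from $R_0(V)=V$ and $S_0(V)=0$, put $R_{k+1}(V)=R(R_k(V))$ and $S_{k+1}(V)/S_k(V)=S(V/S_k(V))$. A Lie algebra is regarded as its own adjoint module. We use the following two facts.
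\begin{itemize}
\item[(F1)] The Jacobson radical $N$ of a finite-dimensional unital associative algebra is nilpotent, and a module $V$ is semi-simple if and only if $NV=0$. Consequently $R_k(V)=N^kV$ and $S_k(V)=\{v\mid N^kv=0\}$.
\item[(F2)] A Lie algebra with a faithful semi-simple module has a semi-simple adjoint module \cite[\S6, no.~4, Prop.~5]{Bou}. Consequently, for any Lie algebra $\fh$, the ideal $R(\fh)$ acts trivially on every semi-simple $\fh$-module.
\end{itemize}

Let $\fg$ be a metric Lie algebra and write $R_k=R_k(\fg)$, $S_k=S_k(\fg)$. From now on $N$ is the Jacobson radical of the unital subalgebra of $\End(\fg)$ generated by $\ad\fg$. This algebra acts on every quotient of two ideals of $\fg$. Taking adjoints is an anti-automorphism of it and therefore preserves $N$. Hence $R_k^\perp=S_k$.

\begin{de}
Put
\[
\fri(\fg)=\sum_{k\ge1}R_k\cap S_k,\qquad \fj(\fg)=\fri(\fg)^\perp=\bigcap_{k\ge1}(R_k+S_k).
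\]
A quadratic extension is \emph{balanced} if $\fri=\fri(\fg)$.
\end{de}

\begin{lm}\label{flags}
For all $k\ge0$ we have
\begin{itemize}
\item[\rm(a)] $\fri(\fg)\subset\fj(\fg)=\sum_{l\ge0}R_l\cap S_{l+1}$ and $N\fj(\fg)\subset\fri(\fg)$,
\item[\rm(b)] $(\fj(\fg)+R_k)\cap S_{k+1}\subset\fj(\fg)$,
\item[\rm(c)] $(\fri(\fg)+R_k)\cap(\fri(\fg)+S_k)=\fri(\fg)$.
\end{itemize}
\end{lm}

\begin{proof}
Any two flags in a vector space have a common adapted basis. Explicitly, for $p,q\ge0$ choose a complement $V_{p,q}$ of $R_{p+1}\cap S_{q+1}+R_p\cap S_q$ in $R_p\cap S_{q+1}$. By induction, $R_p\cap S_{q+1}$ is spanned by the $V_{p',q'}$ with $p'\ge p$ and $q'\le q$. The sum of all $\dim V_{p,q}$ telescopes to $\dim\fg$. Thus $\fg=\bigoplus V_{p,q}$, and
\[
R_k=\bigoplus_{p\ge k}V_{p,q},\quad S_k=\bigoplus_{q<k}V_{p,q},\quad
\fri(\fg)=\bigoplus_{q<p}V_{p,q},\quad \fj(\fg)=\bigoplus_{q\le p}V_{p,q}.
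\]
Sums and intersections of these spaces correspond to unions and intersections of index sets. This gives the first half of (a). It gives (b) because $q\le k\le p$ implies $q\le p$, and (c) because $q<k\le p$ implies $q<p$. Finally, $N(R_l\cap S_{l+1})\subset R_l\cap S_l\subset\fri(\fg)$.
\end{proof}

\begin{pr}\label{canon}
Every simple ideal of a metric Lie algebra $\fg$ is non-degenerate. If $\fg$ has no simple ideal, then $\fj(\fg)/\fri(\fg)$ is abelian, so that $\fg$ is a balanced quadratic extension of $\fg/\fj(\fg)$ by $\fj(\fg)/\fri(\fg)$.
\end{pr}

\begin{proof}
A non-abelian minimal ideal $\fs$ is not isotropic, so $\fg=\fs\oplus\fs^\perp$. This proves the first assertion. It also shows that the ideals of such an $\fs$ are ideals of $\fg$, so that $\fs$ is simple.

If there are no simple ideals, all minimal ideals are therefore abelian. Distinct minimal ideals commute, so $[S_1,S_1]=0$. By invariance, $[\fg,S_1]\subset S_1^\perp\cap S_1=R_1\cap S_1\subset\fri(\fg)$. Thus $S_1$ acts trivially on $\fj(\fg)/\fri(\fg)$. So does $R_1$, by Lemma \ref{flags}(a) and (F2). It remains to note that $\fj(\fg)\subset R_1+S_1$.
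\end{proof}

\subsection{A criterion for balancedness}

For a quadratic extension $\fg$ of $\fl$ by $\fa_\rho$ and $k\ge0$, put
\[
\fh_k=\fj+R_k,\qquad \fri_k=\fh_k^\perp=\fri\cap S_k,\qquad T_k=\{X\in\fh_k\mid NX\subset\fri_k\}.
\]
Let $\fc_k$ be the image of $\fj\cap S_{k+1}$ in $\fa=\fj/\fri$.

\begin{pr}\label{core}
The extension is balanced if and only if $\rho$ is semi-simple and the following hold for all $k\ge0$:
\[
(a_k)\quad T_k\subset\fj,\qquad\qquad (b_k)\quad \fc_k\text{ is non-degenerate}.
\]
\end{pr}

\begin{proof}
Since $(\fj\cap S_{k+1})^\perp=\fri+R_{k+1}$, condition $(b_k)$ says that
\begin{equation}\label{bk}
\bigl(\fri+(\fj\cap S_{k+1})\bigr)\cap(\fri+R_{k+1})=\fri .
\end{equation}
Note also that $T_k\subset(\fj+R_k)\cap S_{k+1}$. So for a balanced extension, parts (a), (b), (c) of Lemma \ref{flags} give the semi-simplicity of $\rho$, $(a_k)$ and $(b_k)$, respectively.

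Conversely, assume the conditions. Suppose that $R_k\cap S_k\subset\fri$, which is true for $k=0$. Then
\[
N(R_k\cap S_{k+1})\subset R_k\cap S_k\subset\fri_k,
\]
so $R_k\cap S_{k+1}\subset T_k\subset\fj$. In particular $R_{k+1}\cap S_{k+1}\subset\fj$, and \eqref{bk} gives $R_{k+1}\cap S_{k+1}\subset\fri$. By induction these inclusions hold for all $k$. Summing them yields $\fri(\fg)\subset\fri$ and, by Lemma \ref{flags}(a), $\fj(\fg)\subset\fj$. The second inclusion is equivalent to $\fri\subset\fri(\fg)$.
\end{proof}

\subsection{Admissible cohomology classes}

Let $\rho$ be semi-simple. Then $\fa$ is the orthogonal direct sum of the space of invariants $\fa^\fl$ and $\rho(\fl)\fa$. For $(\alpha,\gamma)\in\ZQ(\fl,\fa)$, let $\alpha_0:\Lambda^2\fl\to\fa^\fl$ be the first component of $\alpha$, and let $\Lambda_0$ be the kernel of the bracket $\Lambda^2\fl\to\fl$. We write $\fz(\cdot)$ for the centre. The conditions of \cite{KO} are as follows, with $k\ge1$ in the last two.

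\begin{itemize}
\item[$(A_0)$] There is no triple $L_0\in\fz(\fl)\cap\ker\rho$, $A_0\in\fa$, $Z_0\in\fl^*$ with $L_0\ne0$ such that, for all $L\in\fl$,
\[
\alpha(L,L_0)=\rho(L)A_0,\qquad \gamma(L,L_0,\cdot\,)=-\la A_0,\alpha(L,\cdot\,)\ra+Z_0([L,\cdot\,]_\fl).
\]
\item[$(B_0)$] The inner product is non-degenerate on $\alpha_0(\Lambda_0)$.
\item[$(A_k)$] No non-zero ideal $\fk$ of $\fl$ contained in $S(\fl)\cap R_k(\fl)$ admits linear maps $\Phi_1:\fk\to\fa$ and $\Phi_2:\fk\to R_k(\fl)^*$ such that, for all $L\in\fl$ and $K\in\fk$,
\begin{align*}
\alpha(L,K)&=\rho(L)\Phi_1(K)-\Phi_1([L,K]_\fl),\\
\gamma(L,K,\cdot\,)&=-\la\Phi_1(K),\alpha(L,\cdot\,)\ra+\Phi_2(K)([L,\cdot\,]_\fl)+\Phi_2([L,K]_\fl)\quad\text{on }R_k(\fl).
\end{align*}
\item[$(B_k)$] The inner product is non-degenerate on the largest submodule $\fb\subset\fa$ for which some linear map $\Phi:R_k(\fl)\to\fa$ satisfies
\[
\la\alpha(L,K),B\ra=\la\rho(L)\Phi(K)-\Phi([L,K]_\fl),B\ra\qquad(L\in\fl,\ K\in R_k(\fl),\ B\in\fb).
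\]
\end{itemize}
The existence of a largest submodule in $(B_k)$ is part of the proof below. For $k\ge1$, both conditions come from one lifting problem.

\begin{lm}\label{lift}
Let $\fp\subset\fq\subset\ft$ be ideals of $\fg$ and let $\fk\subset\ft/\fq$ be a semi-simple submodule. Call an ideal $\fw$ with $\fp\subset\fw\subset\ft$ a \emph{lift} of $\fk$ if $\fw/\fp$ projects isomorphically onto $\fk$. A lift exists if and only if $\fk$ lies in the image of $S(\ft/\fp)$.
\end{lm}

\begin{proof}
If $\fw$ is a lift, then $\fw/\fp\cong\fk$ is semi-simple and so lies in $S(\ft/\fp)$. The converse holds because a surjection of semi-simple modules splits.
\end{proof}

\begin{theo}\label{bal}
Let $(\alpha,\gamma)\in\ZQ(\fl,\fa_\rho)$, and choose $m\ge0$ with $R_{m+1}(\fl)=0$. Then $\fd_{\alpha,\gamma}$ is balanced precisely when $\rho$ is semi-simple and $(A_k)$, $(B_k)$ are satisfied for $k=0,\dots,m$.
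\end{theo}

\begin{proof}
Put $\fg=\fd_{\alpha,\gamma}$. By Proposition \ref{core} we may assume that $\rho$ is semi-simple, that is, $N\fj\subset\fri$. For $k>m$ the conditions $(A_k)$ and $(B_k)$ hold trivially. So it suffices to prove $(a_k)\Leftrightarrow(A_k)$ and $(b_k)\Leftrightarrow(B_k)$ for all $k\ge0$.

\smallskip
\emph{The case $k=0$.} We have $T_0=S_1$, and $S_1+\fri=\fz(\fg)+\fri$ by Lemma \ref{minimal}. Thus $(a_0)$ says that $\fz(\fg)\subset\fj$, and $\fc_0$ is the image of $\fz(\fg)\cap\fj$.

An element $X=Z_0-A_0+L_0$ is central if and only if $\Omega(X,\fj,\fj)=0$ and $[\fl,X]=0$. The first requirement means $\rho(L_0)=0$. By \eqref{bracket}, the second means that $L_0\in\fz(\fl)$ and that the two equations in $(A_0)$ hold. Hence $(a_0)\Leftrightarrow(A_0)$.

Setting $L_0=0$, we see that $\fc_0$ consists of those $A_0\in\fa^\fl$ for which the functional $\la A_0,\alpha\ra$ on $\Lambda^2\fl$ factors through the bracket. So $\fc_0$ is the orthogonal complement of $\alpha_0(\Lambda_0)$ in the non-degenerate space $\fa^\fl$. Hence $(b_0)\Leftrightarrow(B_0)$.

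\smallskip
Now let $k\ge1$. Since $\fh_k/\fj=N^k\fl=R_k(\fl)$, we have $\fh_k=\fj\oplus R_k(\fl)$ and $\fri/\fri_k=R_k(\fl)^*$. By (F2), $\rho(R_k(\fl))=0$, and therefore
\begin{equation}\label{triv}
\Omega(\fj,\fj,\fh_k)=0 .
\end{equation}

\emph{Condition $(b_k)$.} Apply Lemma \ref{lift} to $\fri_k\subset\fri\subset\fj$. As $N\fj\subset\fri$, we have $S(\fj/\fri_k)=(\fj\cap S_{k+1})/\fri_k$. So a submodule $\fb\subset\fa$ has a lift if and only if $\fb\subset\fc_k$. The subspaces that could be lifts are the graphs
\[
\fw/\fri_k=\{\la\Phi(\cdot),B\ra+B\mid B\in\fb\},\qquad \Phi\in\Hom(R_k(\fl),\fa).
\]
By \eqref{triv}, $[\fj,\fw]\subset\fri_k$, so $\fw$ is an ideal if and only if $[\fl,\fw]\subset\fw$. Modulo $\fri_k$,
\[
[L,\la\Phi(\cdot),B\ra+B]=-\la\Phi([L,\cdot\,]_\fl)+\alpha(L,\cdot\,),B\ra+\rho(L)B .
\]
This lies in the graph if and only if its first term equals $\la\Phi(\cdot),\rho(L)B\ra$, which is the equation in $(B_k)$. Thus the largest submodule in $(B_k)$ exists and equals $\fc_k$.

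\smallskip
\emph{Condition $(a_k)$.} Apply Lemma \ref{lift} to $\fri_k\subset\fj\subset\fh_k$. Here $S(\fh_k/\fri_k)=T_k/\fri_k$, and its image in $R_k(\fl)$ is semi-simple. So $(a_k)$ says that no non-zero ideal $\fk\subset S(\fl)\cap R_k(\fl)$ has a lift. The subspaces that could be lifts are the graphs
\[
\fw/\fri_k=\{\Phi_2(K)-\Phi_1(K)+K\mid K\in\fk\}
\]
with $\Phi_1:\fk\to\fa$ and $\Phi_2:\fk\to R_k(\fl)^*$ linear. Modulo $\fri_k$, the bracket of $L$ with such an element is
\[
\bigl(\gamma(L,K,\cdot\,)+\la\Phi_1(K),\alpha(L,\cdot\,)\ra-\Phi_2(K)([L,\cdot\,]_\fl)\bigr)+\bigl(\alpha(L,K)-\rho(L)\Phi_1(K)\bigr)+[L,K]_\fl .
\]
Hence $[\fl,\fw]\subset\fw$ is equivalent to the two equations in $(A_k)$.

It remains to see that such a $\fw$ is also stable under $\fj$. By (F2), $R_k(\fl)$ acts trivially on $\fk$, so $[R_k(\fl),\fw]\subset\fw\cap\fj=\fri_k\subset\fj^\perp$. Together with \eqref{triv} this gives $\Omega(\fj,\fw,\fh_k)=0$, that is, $[\fj,\fw]\subset\fri_k$.
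\end{proof}

\begin{re}
In \cite{KO} a balanced extension is called regularly balanced if $\fz(\fg)\subset[\fg,\fg]$, and this case is characterised by replacing $(B_0)$ with the stronger condition $\alpha_0(\Lambda_0)=\fa^\fl$. This also follows from the proof. Since $[\fg,\fg]=\fz(\fg)^\perp$, the inclusion means that $\fz(\fg)$ is isotropic. In a balanced extension $\fz(\fg)$ lies in $\fj$ and has the non-degenerate image $\fc_0$. So it is isotropic exactly when $\fc_0=0$, that is, when $\alpha_0(\Lambda_0)=\fa^\fl$.
\end{re}

Equivalences preserve balancedness. By Theorems \ref{ext} and \ref{bal}, the following notion is therefore independent of the cocycle representing a class.

\begin{de}
Let $\fa$ be semi-simple. A class $[\alpha,\gamma]$ is \emph{admissible} if $(\alpha,\gamma)$ satisfies all $(A_k)$ and $(B_k)$. We write $\HQ(\fl,\fa)_0$ for the set of admissible classes that are not decomposable.
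\end{de}

\section{Isomorphy and decomposability}

\begin{lm}\label{dec}
A balanced quadratic extension is decomposable as a metric Lie algebra if and only if its class is decomposable.
\end{lm}

\begin{proof}
For a decomposable class, \eqref{Omega} shows that $\fd_{\alpha_1+\alpha_2,\gamma_1+\gamma_2}$ is the orthogonal direct sum of the non-zero ideals $\fd_{\alpha_1,\gamma_1}$ and $\fd_{\alpha_2,\gamma_2}$.

Conversely, let $\fg=\fg_1\oplus\fg_2$ be an orthogonal sum of non-zero ideals. Socles and radicals commute with direct sums, so $\fri=\fri(\fg_1)\oplus\fri(\fg_2)$ and $\fj=\fj(\fg_1)\oplus\fj(\fg_2)$. Thus $\fl$ and $\fa$ split into the summands $\fl_\nu=\fg_\nu/\fj(\fg_\nu)$ and $\fa_\nu=\fj(\fg_\nu)/\fri(\fg_\nu)$, with $\rho(\fl_1)\fa_2=\rho(\fl_2)\fa_1=0$. Neither pair is zero, since $2\dim\fl_\nu+\dim\fa_\nu=\dim\fg_\nu$. The sum of isotropic sections $\fl_\nu\to\fg_\nu$ is an isotropic section, and its cocycle \eqref{cocycle} is the sum of their cocycles.
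\end{proof}

Fix a Lie algebra $\fl$ and a space $\fa$ with a non-degenerate symmetric bilinear form. Let $\mathcal R$ be the set of semi-simple representations $\fl\to\mathfrak{so}(\fa)$. The group $G=\Aut(\fl)\times O(\fa)$ acts on triples consisting of $\rho\in\mathcal R$ and $(\alpha,\gamma)\in\ZQ(\fl,\fa_\rho)$ by
\begin{equation}\label{action}
(\rho,\alpha,\gamma)\cdot(S,U)=\bigl(U^{-1}\rho(S\,\cdot\,)U,\ U^{-1}\circ S^*\alpha,\ S^*\gamma\bigr).
\end{equation}
The stabiliser $G_\rho$ of $\rho$ is the automorphism group $\Aut(\fl,\fa_\rho)$ of the pair.

\begin{theo}\label{main}
Let $\mathcal A(\fl,\fa)$ consist of the non-simple indecomposable metric Lie algebras $\fg$ for which $\fg/\fj(\fg)$ is isomorphic to $\fl$ and $\fj(\fg)/\fri(\fg)$ is isometric to $\fa$. Then $[\alpha,\gamma]\mapsto\fd_{\alpha,\gamma}$ induces a bijection from
\[
\Bigl(\,\coprod_{\rho\in\mathcal R}\HQ(\fl,\fa_\rho)_0\Bigr)\Big/G\ =\coprod_{[\rho]\in\mathcal R/G}\HQ(\fl,\fa_\rho)_0/G_\rho
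\]
onto the set of isomorphism classes in $\mathcal A(\fl,\fa)$.
\end{theo}

\begin{proof}
Call a \emph{marking} of $\fg\in\mathcal A(\fl,\fa)$ a choice of a Lie algebra isomorphism $\fl\to\fg/\fj(\fg)$ and an isometry $\fa\to\fj(\fg)/\fri(\fg)$. By Proposition \ref{canon}, $\fg$ has no simple ideal, and a marking makes it a balanced quadratic extension of $\fl$ by $\fa_\rho$ for a unique $\rho$. This $\rho$ lies in $\mathcal R$ by Lemma \ref{flags}(a). Conversely, an indecomposable balanced extension of $\fl$ by $\fa_\rho$ is not simple, by Lemma \ref{minimal}, and so is a marked member of $\mathcal A(\fl,\fa)$.

Every isomorphism preserves the canonical ideal, so the isomorphisms that respect markings are exactly the equivalences of extensions. By Theorems \ref{ext} and \ref{bal} and Lemma \ref{dec}, marked algebras up to isomorphism are therefore in bijection with $\coprod_{\rho}\HQ(\fl,\fa_\rho)_0$.

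The group $G$ permutes the markings of a given $\fg$ simply transitively, by composition. If a marking is composed with $(S,U)$, an isotropic section $s$ becomes $s\circ S$, and by \eqref{cocycle} the triple $(\rho,\alpha_s,\gamma_s)$ changes according to \eqref{action}. Thus \eqref{action} induces an action on $\coprod_\rho\HQ(\fl,\fa_\rho)_0$, and passing to its orbits amounts to forgetting the marking. Sorting the orbits by the class of $\rho$ gives the second form of the quotient.
\end{proof}

Letting $\fl$ and $\fa$ range over all isomorphism types gives \eqref{scheme}.

\end{document}
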